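\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\pA}{\ensuremath{\mathcal A}}
\newcommand{\pB}{\ensuremath{\mathcal B}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\mixed}{\mathsf{mixed}}
\newcommand{\halt}{\mathsf{halt}}
\newcommand{\live}{\mathit{live}}
\newcommand{\ok}{\mathit{ok}}

\begin{document}

\title{How to Classify Monadic Safety Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
First-order (FO) safety games model synthesis problems for systems with
unboundedly many agents. Seidl, M\"uller and Finkbeiner classified the games
with monadic predicates into three undecidable and three decidable cases.
We give a short, self-contained proof of this classification. Decidability is
derived from two elementary facts: monadic formulas count only up to a
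threshold, and updates without equality commute with copying elements. No
quantifier elimination, counting normal form or abstraction of formulas is
needed. The undecidable cases share one simulation of counter machines. The
argument also removes the restrictions on the initial condition, as well as the
restriction on the assertion when only the reachability player has inputs.
\end{abstract}

\section{Introduction}

When can we decide whether a controller is able to keep arbitrarily many agents
safe? And how many agents do we have to look at in order to find out?
Seidl, M\"uller and Finkbeiner~\cite{SMF} introduced \emph{FO safety games} for
questions of this kind. A state of such a game is a FO structure, which is
updated by FO formulas along the edges of a finite graph. The updates may read
input predicates. Some of these are chosen by a reachability player \pA, who
wants to violate an assertion $I$, and the others by a safety player \pB.

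\begin{example}\label{e:merge}
Consider the game with one unary state predicate $P$ and the edges
\[
 0\xrightarrow{\;Py\;:=\;\mathit{true}\;}1\xrightarrow{\;Py\;:=\;By\;}2
\]
where \pB\ chooses $B$. The initial condition and the assertion at node $2$
both are $\mixed=(\exists x.Px)\land(\exists x.\neg Px)$, and nothing is
asserted elsewhere. With two elements, \pB\ wins by putting exactly one of them
into $B$. Any larger initial state consists of copies of these two elements,
and \pB\ wins by treating each copy like its original.\qed
\end{example}

The main result of~\cite{SMF} on decidability is the classification of the
\emph{monadic} games, where all predicates have arity at most one
(Theorems~4--7 in the arXiv version). That classification is our subject. It
depends on who has inputs and on where equality is used. Take formulas in
negation normal form, and call an equality $x=x'$ or a disequality $x\neq x'$
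\emph{proper} if neither side is a constant. We prove the following, where
``any'' means that the answer is the same whether or not the literals are
allowed.

\begin{center}\small
\begin{tabular}{|l|c|c||l|l|l|}
\hline
Inputs & Proper $=$ or $\neq$ & Proper $=$ & Safety & Here & In \cite{SMF}\\
       & in updates & in $I$ & & & \\
\hline\hline
\pA\ and \pB & any & any & undecidable & Thm.~\ref{t:undec}(1) & Thm.~4(1)\\
\pA\ only & yes & any & undecidable & Thm.~\ref{t:undec}(2) & Thm.~4(2)\\
\pB\ only & yes & any & undecidable & Thm.~\ref{t:undec}(3) & Thm.~4(3)\\
\pB\ only & no & yes & undecidable & Thm.~\ref{t:undec}(4) & not stated\\
\hline
none & any & any & decidable & Thm.~\ref{t:plain} & Thm.~5\\
\pA\ only & no & any & decidable & Thm.~\ref{t:A} & Thm.~6\\
\pB\ only & no & no & decidable & Thm.~\ref{t:B} & Thm.~7\\
\hline
\end{tabular}
\end{center}

\noindent
The last two rows are stronger than the theorems of~\cite{SMF}. There, both
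exclude proper literals from the initial condition, and Theorem~6 also excludes
proper disequalities from $I$.

The decidability proofs in~\cite{SMF} work on formulas. They characterize
safety by iterated weakest preconditions, and then control this iteration by
means of two counting normal forms, second-order quantifier elimination and two
abstraction operators. We work on plays and need none of these tools. Without
inputs, truncated counts evolve on their own. If only \pA\ has inputs, copying
elements lets us cut a piece out of every long counterexample. If only \pB\ has
inputs, she can copy a strategy from a small universe, as in
Example~\ref{e:merge}. For undecidability we keep the idea of~\cite{SMF} and
merge the simulations given there into one.

Section~\ref{s:games} recalls the games, and Section~\ref{s:tools} proves the
two facts about monadic formulas. The classification follows in
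Section~\ref{s:monadic}. Section~\ref{s:related} discusses earlier work, and
Section~\ref{s:conclusion} sums up.

\section{First-Order Safety Games}\label{s:games}

We recall the monadic case of the definitions in~\cite{SMF}. A game has
finitely many constants, \emph{state predicates} and \emph{input predicates},
all predicates being unary or nullary (\emph{flags}). It is played on a finite
graph with nodes $V$ and start node $v_0$. An edge $(v,\theta,v')$ carries a
\emph{substitution} $\theta$, that is, a simultaneous update $Ry:=R\theta$ of
all state predicates $R$. Here $R\theta$ is a FO formula with at most $y$ free
(a sentence, if $R$ is a flag). We omit updates which leave a predicate
unchanged. Each edge reads at most one input predicate, which belongs to \pA\
or to \pB. The edge then is an \pA-edge or a \pB-edge; an edge without input
may be counted as either. Finally, sentences $\Init$ and $I[v]$, $v\in V$, over
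the state predicates and constants give the \emph{initial condition} and the
\emph{assertion}.

Player \pA\ selects a non-empty universe $U$, finite or infinite, and values
for the constants. A \emph{state} interprets the state predicates over $U$, and
is \emph{initial} if it satisfies $\Init$. Player \pA\ selects an initial state
and, step by step, the edges to be followed from $v_0$. At each edge, the owner
of the input chooses its value $Z$, and the state $s$ is updated to
$\theta(s,Z)$, or to $\theta(s)$ if there is no input. We write $\varphi\theta$
for the result of substituting $R\theta$ for each state predicate $R$ in
$\varphi$, so that
\begin{equation}\label{eq:subst}
 (s,Z)\models\varphi\theta\quad\text{iff}\quad\theta(s,Z)\models\varphi .
\end{equation}
A sequence $(v_0,s_0),\dots,(v_n,s_n)$ obtained in this way is a \emph{play}.
It is \emph{losing} if $s_n\not\models I[v_n]$. The game is \emph{safe} if,
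for every universe, valuation of the constants and initial state, \pB\ has a
strategy which avoids losing plays.

On a fixed finite universe, safety is decidable in the usual way. Mark the
pairs $(v,s)$ with $s\not\models I[v]$. Then keep marking pairs which have an
\pA-edge with some successor marked, or a \pB-edge with all successors marked.
Player \pB\ wins exactly from the pairs that stay unmarked.

\section{Counting and Copying}\label{s:tools}

Constants and flags can be expressed by unary predicates. Let
\[
 \one(X)\;=\;\exists x.\bigl(Xx\land\forall x'.(\neg Xx'\lor x=x')\bigr).
\]
For each constant $c$, introduce a state predicate $C$ which never changes, and
conjoin $\one(C)$ to $\Init$. Replace the atoms $x=c$, $Rc$ and $c=c'$ by $Cx$,
$\exists z.(Cz\land Rz)$ and $\exists z.(Cz\land C'z)$. Make each flag $F$
unary, read it as $\exists z.Fz$, and turn an update $F:=\varphi$ into
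$Fy:=\varphi$. Corresponding states have corresponding moves and satisfy the
same assertions, so safety is not affected. In the substitutions and in $I$,
exactly the proper equalities and disequalities remain.

For the decidability results, we may thus assume that there are only unary
predicates and no constants. With $k$ state predicates, a state is then a map
$s:U\to T$ into the set $T=\{0,1\}^k$ of \emph{colours}, and an input is a map
$Z:U\to\{0,1\}$. Given a threshold $q\geq1$, the \emph{profile} $[s]$ of $s$ is
defined by
\[
 [s](t)=\min(q,|s^{-1}(t)|)\qquad(t\in T).
\]
The two lemmas of this section are classical (see Section~\ref{s:related}).

\begin{lemma}[Counting]\label{l:count}
For formulas $\varphi(y)$ of quantifier depth less than $q$, the truth of
$s\models\varphi(u)$ depends only on $[s]$ and $s(u)$. For sentences of such
depth, it depends only on $[s]$.
\end{lemma}

\begin{proof}
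Let $[s]=[s']$. Say that an $m$-tuple of $s$ \emph{matches} an $m$-tuple of
$s'$ if they have the same colours and the same equalities between their
entries. For $m<q$, every extension of one of two matching tuples by an element
can be matched by extending the other. This is clear for a repeated element.
If the element is new and is the $r$th distinct one of its colour, then
$r\leq q$, so the other state also has at least $r$ elements of that colour. By
induction on formulas, matching $m$-tuples therefore satisfy the same formulas
of depth at most $q-m$. Take $m=1$ and $m=0$.\qed
\end{proof}

Let $s^\circ$ be a restriction of $s$ to $[s](t)$ elements of each colour $t$.
It has at most $q|T|$ elements, and $[s^\circ]=[s]$. Hence a satisfiable
monadic sentence has a model of computably bounded size, and satisfiability is
decidable.

In the opposite direction, let $f:W\to U$ be surjective. The state $s\circ f$
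over $W$ arises from $s$ by replacing each element $u$ with the copies
$f^{-1}(u)$.

\begin{lemma}[Copying]\label{l:copy}
Let $f:W\to U$ be surjective, and $s$ a state over $U$.
\begin{enumerate}
\item If $\varphi$ in negation normal form contains no equalities
 (disequalities are allowed), then $s\models\varphi(f(\bar w))$ implies
 $s\circ f\models\varphi(\bar w)$.
\item If $\theta$ contains neither equalities nor disequalities, then
 $\theta(s\circ f,Z\circ f)=\theta(s,Z)\circ f$, and likewise without input.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds for the literals $Rx$ and $\neg Rx$ by definition, and for
$x\neq x'$ because $f(w)\neq f(w')$ implies $w\neq w'$. It is preserved by
$\land$, $\lor$ and $\forall$, and also by $\exists$ since $f$ is surjective.
For (2), regard the input as one more predicate, and apply (1) to each
$R\theta$ and to its negation.\qed
\end{proof}

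\section{Monadic FO Safety Games}\label{s:monadic}

We begin with the undecidable cases. As in~\cite{SMF}, where statement (1) is
credited to Igor Walukiewicz, a counter is stored as the size of a set. The
cases differ only in how a player is made to select a single element.

\begin{theorem}\label{t:undec}
Safety of monadic games is undecidable in each of the following cases, even if
no equalities or disequalities occur besides those mentioned:
\begin{enumerate}
\item both players have inputs;
\item only \pA\ has inputs, and substitutions may contain equalities;
\item only \pB\ has inputs, and substitutions may contain equalities;
\item only \pB\ has inputs, and the assertion may contain equalities.
\end{enumerate}
Statements (2) and (3) also hold with disequalities in place of equalities.
\end{theorem}

\begin{proof}
A two-counter machine $M$ is a finite graph in which each edge increments a
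counter, decrements a counter that must be positive, or tests that a counter is
zero. It is undecidable whether $M$, started with both counters zero, can reach
a given node $\halt$~\cite{Minsky}.

We play on the graph of $M$, with unary state predicates $P_1,P_2,X$ and a flag
$\live$. Initially, $P_1$ and $P_2$ are empty and $\live$ is true. The
assertion is $\neg\live$ at $\halt$ and true elsewhere. A zero test of counter
$i$ becomes $\live:=\live\land\forall x.\neg P_ix$. For an increment or a
decrement of counter $i$, let $D$ stand for $\neg P_i$ or $P_i$, respectively.
Its edge from $v$ to $v'$ becomes a \emph{round} of two edges through a new
node $w$, with a new input $Z$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 v\to w: & Xy:=Dy\land Zy, & \live:=\live\land\exists x.Dx\\[2pt]
 w\to v': & P_iy:=P_iy\mathbin{\mathrm{xor}}Xy. &
\end{array}
\]
Call a round \emph{exact} if it makes $X$ a singleton. Since $X\subseteq D$, an
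exact round changes $|P_i|$ as the instruction demands. Exactness is checked as
follows.
\begin{itemize}
\item In case (2), \pA\ owns $Z$, and the second edge also sets
 $\live:=\live\land\one(X)$.
\item Case (1) is the same, with $x=x'$ in $\one(X)$ replaced by
 $Bx\leftrightarrow Bx'$ for a new input $B$ of \pB. The formula now says that
 $X$ is non-empty and $B$ is constant on $X$. So \pB\ can falsify it iff $X$ is
 not a singleton.
\item In case (4), \pB\ owns $Z$, and $I[w]=\neg\live\lor\one(X)$.
\item In case (3), \pB\ owns $Z$, and the second edge also sets
 $\ok:=\neg\live\lor\one(X)$. The new flag $\ok$ is initially true and is
 conjoined to the assertion at every node.
\end{itemize}

Suppose that $M$ can reach $\halt$. Player \pA\ takes an infinite universe,
follows such a run, and selects a singleton in $D$ whenever he owns $Z$. As
long as all rounds are exact, $|P_1|$ and $|P_2|$ are the counter values, the
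next set $D$ is non-empty, and $\live$ stays true. An inexact round can only be
caused by \pB\ in cases (3) and (4), and the first one violates the assertion
at $v'$ or $w$. If there is none, $\halt$ is reached with $\live$ true. Thus
the game is not safe.

Suppose that $M$ cannot reach $\halt$. In case (1), \pB\ falsifies the check in
every inexact round. In cases (3) and (4), she selects a singleton in $D$
unless $D$ is empty, in which case $\live$ becomes false. So
$\neg\live\lor\one(X)$ always holds at $w$. In all four cases, $\live$ is false
forever after an inexact round or a failed zero test. A play reaching $\halt$
with $\live$ true would therefore describe a run of $M$ to $\halt$. Thus the
game is safe.

In cases (2) and (3), equality occurs only in updates of one flag, $\live$ or
$\ok$. Storing the negation of that flag turns the equalities into
disequalities.\qed
\end{proof}

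For the three decidable cases, we remove constants and flags as in
Section~\ref{s:tools}, and then fix a threshold $q$ above the quantifier depth
of every formula of the game. By Lemma~\ref{l:count}, the profile of a state
determines whether it satisfies $\Init$ and $I[v]$.

Consider first games without inputs. For these, the weakest precondition
iteration of~\cite{SMF} reads
\[
 \Psi^{(0)}=I,\qquad
 \Psi^{(h+1)}[v]=\Psi^{(h)}[v]\land
   \bigwedge\nolimits_{(v,\theta,v')}\Psi^{(h)}[v']\,\theta .
\]
By \eqref{eq:subst}, $\Psi^{(h)}[v]$ says that no violation can be reached from
$v$ within $h$ steps. This meaning is not affected by removing constants and
flags.

\begin{theorem}\label{t:plain}
Safety is decidable for monadic games without inputs. Moreover, $\Psi^{(h)}$
and $\Psi^{(h+1)}$ are equivalent for some $h$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:count}, $\theta(s)=r\circ s$ for a recolouring $r:s(U)\to T$
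which depends only on $\theta$ and $[s]$. Hence $[s]$ determines the next
profile:
\[
 [\theta(s)](t')=\min\Bigl(q,\sum\nolimits_{t:\,r(t)=t'}[s](t)\Bigr).
\]
Along any path, $s$ and $s^\circ$ thus run through the same profiles. So it
suffices to check safety on universes with at most $q|T|$ elements. Likewise,
whether $s\models\Psi^{(h)}[v]$ depends only on $(v,[s])$. The $\Psi^{(h)}$
therefore define a decreasing chain of subsets of a finite set, which must
become stable.\qed
\end{proof}

An input can split a colour class, so that a profile no longer determines the
possible next profiles. In the two remaining cases we use copying instead.

\begin{theorem}\label{t:A}
Safety is decidable for monadic games in which only \pA\ has inputs and no
substitution contains a proper equality or disequality.
\end{theorem}

\begin{proof}
Since \pB\ has no choices, the game is safe iff there is no losing play. We
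bound the length of a shortest losing play $(v_0,s_0),\dots,(v_n,s_n)$, the
minimum being taken over all universes. Let $U$ be its universe. Call $u\in U$
\emph{rare} if its colour class in $s_0$ or in $s_n$ has fewer than $q$
elements. There are at most $m=2q|T|$ rare elements. Give them distinct names
$\nu(u)\in\{1,\dots,m\}$, let $\nu(u)=0$ for all others, and put
$\kappa_i(u)=(s_i(u),\nu(u))$.

Suppose that $v_i=v_j$ and $\kappa_i(U)=\kappa_j(U)$ for some $i<j$. Then both
projections $f,g$ from
\[
 W=\{(a,b)\in U\times U\mid\kappa_i(a)=\kappa_j(b)\}
\]
to $U$ are surjective, and $s_i\circ f=s_j\circ g$. By Lemma~\ref{l:copy}(2),
the states
\[
 s_0\circ f,\ \dots,\ s_i\circ f=s_j\circ g,\ \dots,\ s_n\circ g
\]
succeed each other along the path $v_0,\dots,v_i=v_j,\dots,v_n$. Every element
has a preimage under either projection, and a rare element $u$ has just one,
namely $(u,u)$. Hence $[s_0\circ f]=[s_0]$ and $[s_n\circ g]=[s_n]$. We have
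found a shorter losing play, a contradiction.

So the pairs $(v_i,\kappa_i(U))$ are distinct, and $n<|V|\cdot2^{|T|(m+1)}$.
This leaves finitely many paths to check. By \eqref{eq:subst}, a path from
$v_0$ to $v_n$ with substitutions $\theta_1,\dots,\theta_n$ carries a losing
play iff the monadic sentence
$\Init\land\neg I[v_n]\theta_n\cdots\theta_1$ is satisfiable, where each step
gets its own copy of its input predicate. This is decidable.\qed
\end{proof}

\begin{theorem}\label{t:B}
Safety is decidable for monadic games in which only \pB\ has inputs, no
substitution contains a proper equality or disequality, and $I$ contains no
proper equality.
\end{theorem}

\begin{proof}
It suffices to show that \pB\ wins on all universes if she wins on those with
at most $q|T|$ elements. Let $s$ be any initial state. Then $s^\circ$ is
initial as well, so \pB\ has a winning strategy from $s^\circ$. Moreover,
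$s=s^\circ\circ f$ for a surjection $f$, which fixes the retained elements and
maps each other element to a retained one of the same colour.

Playing from $s$, player \pB\ maintains a shadow play from $s^\circ$ along the
same edges. Whenever her winning strategy chooses $Z$ in the shadow play, she
chooses $Z\circ f$ in the actual one. By Lemma~\ref{l:copy}(2), the actual
state always is $s'\circ f$, where $s'$ is the shadow state. Since $s'$
satisfies the current assertion, so does $s'\circ f$, by
Lemma~\ref{l:copy}(1).\qed
\end{proof}

This completes the classification. In the last proof, it matters that the
universe is shrunk only once, at the start.

\begin{example}
At node $1$ of Example~\ref{e:merge}, all elements have the same colour, yet
\pB\ needs two of them: the weakest precondition is $\exists x,x'.\,x\neq x'$.
The abstraction in \cite[Appendix~F]{SMF} strengthens this formula to $\mixed$,
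whose precondition at node $0$ is false. If that abstraction is applied after
every step, by analogy with \cite[Appendix~E]{SMF}, this safe game is therefore
rejected. The shadow play keeps both elements throughout.\qed
\end{example}

\section{Related Work}\label{s:related}

The games and their classification are due to Seidl, M\"uller and
Finkbeiner~\cite{SMF}, and theirs is the only earlier proof we know of. Models
with many indistinguishable elements, and models with none, already appear in
their Appendices~E and~F, where they justify the abstractions of single
formulas. Here, copying is applied to entire plays and strategies. In
Theorem~\ref{t:undec}, the encoding of counters, the challenge by \pB\ and the
use of a flag to punish \pB\ all come from their Appendix~C. Our round adds the
test $\exists x.Dx$, which protects \pB\ when no legal selection exists, for
instance on an exhausted finite universe. The results of~\cite{SMF} on
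non-monadic games are separate from the classification and are not treated
here. M\"uller and Seidl~\cite{MS} later found further decidable classes of FO
transition systems, again by fixpoint iteration.

Lemma~\ref{l:count} goes back to L\"owenheim~\cite{Low} and Behmann~\cite{Beh}.
Its proof is the back-and-forth argument of Fra\"iss\'e and
Ehrenfeucht~\cite{Ehr}. Lemma~\ref{l:copy} is the textbook preservation
property of surjective strong homomorphisms.

In parameterized verification, the possibility of letting additional agents
imitate a given one is known as the \emph{copycat} property. Closest to
Theorem~\ref{t:A} is the work of Eichler, Jacobs and Weil-Kennedy~\cite{EJW}.
They show that recording the occupied local states is a precise abstraction
when steps can be lifted to larger populations both forwards and backwards, and
they join runs in a common larger configuration. The set $W$ in our proof is an
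explicit form of this idea, which also preserves the small counts at both ends
of the play. Reachability between sets given by lower and upper counting bounds
has been studied for immediate observation nets~\cite{ERW} and for
reconfigurable broadcast networks~\cite{BGW}.

The bound $q|T|$ in the proofs of Theorems~\ref{t:plain} and~\ref{t:B} is a
\emph{cutoff}. Lotan, Frenkel and Shoham~\cite{LFS} establish cutoffs for
individual FO transition systems from size-reducing simulations supplied by the
user. B\'erard, Bollig, Lehaut and Sznajder~\cite{BBLS} use threshold counting
and two-counter machines to obtain cutoffs and undecidability for a different
synthesis problem, over data words.

\section{Conclusion}\label{s:conclusion}

We have derived the classification of monadic FO safety games from counting,
copying and one simulation of counter machines. In the decidable cases, either
the size of the universe or the length of a shortest counterexample can be
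bounded in advance. Since the initial condition is arbitrary throughout these
cases, Theorems~\ref{t:undec}--\ref{t:B} settle every class obtained by
specifying which players have inputs, and which kinds of proper literals are
allowed in the initial condition, in the substitutions and in the assertion.
We have not tried to optimize the bounds.

\end{document}
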